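# Decomposition and descent of splitting invariants in quasi-split groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaletha proved that, in a split real group, the Langlands–Shelstad splitting invariant of a torus obtained by commuting Cayley transforms is the product of the invariants of the individual transforms. We prove a decomposition theorem for every quasi-split group over every field, with commuting subgroups of any rank and any base torus. Under mild further hypotheses we replace the factors by splitting invariants of the commuting subgroups themselves. This yields a closed formula for the splitting invariant of every maximal torus of every quasi-split real group. We also determine exactly when Kaletha's original cocycle identity holds.

## 1. Introduction

Let $G$ be a quasi-split, semisimple, simply connected group over a field $F$, with a fixed $F$-pinning $(T_0,B_0,\{X^0_\alpha\})$. To a maximal $F$-torus $T$ with a-data $a$, Langlands and Shelstad attach the splitting invariant $\lambda(T,a)\in H^1(F,T)$ [LS1, §2.3]. The construction works over any field [KS, §2.1]. Over a local field, pairing this class with an endoscopic element gives the term $\Delta_I$ of the transfer factor. The invariant of a reductive group is defined in the simply connected cover of its derived group, so our assumption on $G$ loses nothing.

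### Previous results

The strongest decomposition theorem I know is the following. Numbering in [Ka] refers to the arXiv version of January 2010.

**Theorem (Kaletha [Ka, Prop. 3.16]).** *Let $G$ be split over $\mathbb R$, and let $A$ be a set of strongly orthogonal positive roots of $T_0$. Choose $B_0$ compatibly with $A$, so that in particular:*

- **(K1)** *no positive root is made negative by two different reflections $s_\alpha$, $\alpha\in A$;*
- **(K2)** *if two roots of $A$ lie in one component of type $G_2$, then one of them is simple.*

*For suitable a-data, the splitting cocycle of the Cayley transform $T_A$ is the product of the splitting cocycles of the tori $T_{\{\alpha\}}$, $\alpha\in A$.*

Several other results concern the same invariant. Kottwitz [Ko, Thm. 5.1] identifies it with the position of a regular element relative to the Kostant section. Adams and Kaletha [AK] relate Kostant sections to generic discrete series and give a formula for $\Delta_I$ in terms of covers of tori. Langlands and Shelstad [LS2] compare transfer factors for $G$ with those for a semisimple centralizer. Waldspurger [Wa] computes transfer factors for classical groups by linear algebra, and for those groups our explicit formulas overlap with his.

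### New results

The precise statements are in §2.

- **Theorem A** extends Kaletha's cocycle identity from $\mathbb R$ to any field, from split to quasi-split groups, from commuting copies of $SL_2$ to arbitrary commuting subsystem subgroups, and from $T_0$ to any base torus.
- **Theorem B** has a stronger conclusion. Kaletha's factors are again splitting invariants in $G$. Ours are splitting invariants in the smaller groups, for explicit pinnings. It applies, for example, to any product of maximal tori in $E_6\times A_2$, $D_4\times D_4$ or $A_4\times A_4$ inside split $E_8$, over any field.
- **Theorem C** and **Corollary D** evaluate the product when the factors have rank one. This gives a closed formula, uniform in the type, for every maximal torus and all a-data in every quasi-split real group.
- **Theorem E** shows that (K1) and (K2) are necessary and sufficient for Kaletha's identity to hold for all subsets of $A$.

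The use of lexicographic orders comes from [Ka, Lemma 2.5]. The pairing of roots in Lemma 2 appears in [Ka, Lemma 3.3] and [LS2, §4.3].

## 2. Statements

Let $\bar F$ be a separable closure of $F$ and $\Gamma=\mathrm{Gal}(\bar F/F)$. We identify groups with their $\bar F$-points and write $[r]=\{1,\dots,r\}$.

### 2.1. The splitting cocycle

Let $T$ be a maximal $F$-torus, with root system $R$ and Weyl group $W$. Choose $h\in G$ with $hT_0h^{-1}=T$. Conjugating the fixed pinning by $h$ gives a pinning $(T,B,\{X_\alpha\})$ over $\bar F$. Let $P$ be its set of positive roots and $n:W\to N_G(T)$ its Tits section.

Call $a:R\to\bar F^\times$ *odd* if $a_{-\beta}=-a_\beta$. For odd $a$ and $w\in W$ put
$$I(w)=P\setminus wP,\qquad x_a(w)=\prod_{\beta\in I(w)}\beta^\vee(a_\beta),\qquad m_a(w)=x_a(w)\,n(w).$$
We write $P_0$ and $m_a^0$ for the corresponding objects attached to the fixed pinning.

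The element $z(\sigma)=\sigma(h)h^{-1}$ normalizes $T$. Its image $\omega(\sigma)\in W$ satisfies $\omega(\sigma)P=\sigma P$.

Suppose that $g\in G$ and that $gTg^{-1}$ is defined over $F$. Then $y(\sigma)=g^{-1}\sigma(g)$ normalizes $T$; let $w(\sigma)$ be its image in $W$. We use $\mathrm{Int}(g)$ to identify $gTg^{-1}$ with $T$, equipped with the twisted action $w(\sigma)\sigma$. Its a-data are the odd functions with $a_{w(\sigma)\sigma\beta}=\sigma(a_\beta)$.

Under this identification, the Langlands–Shelstad cocycle formed with the element $gh$ is
$$\sigma\longmapsto m_a\big(w(\sigma)\omega(\sigma)\big)\,z(\sigma)^{-1}y(\sigma)^{-1}.\tag{1}$$
Its class $\lambda(gTg^{-1},a)$ does not depend on $h$ [KS, §2.1]. Replacing $a$ by other a-data $a'$ multiplies (1) by
$$\prod_{\beta\in P\setminus w(\sigma)\sigma P}\beta^\vee(a'_\beta/a_\beta).\tag{2}$$
It therefore suffices to know the invariant for one choice of a-data.

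### 2.2. Decomposition

Let $R_1,\dots,R_r\subset R$ be $\Gamma$-stable closed root subsystems that are pairwise strongly orthogonal. That is, $\alpha\pm\gamma\notin R\cup\{0\}$ for $\alpha\in R_j$, $\gamma\in R_k$ and $j\ne k$. Let $W_j$ be the Weyl group of $R_j$, and let $M_j$ be the semisimple $F$-subgroup generated by its root subgroups. The $M_j$ commute with one another.

Choose $g_j\in M_j$ such that $g_jTg_j^{-1}$ is defined over $F$, and let $y_j,w_j$ be attached to $g_j$ as above. For $J\subset[r]$, write $g_J,y_J,w_J$ for the products over $j\in J$, and put $T_J=g_JTg_J^{-1}$.

A **layering** for $P$ is a partition $R=\Lambda_0\sqcup\dots\sqcup\Lambda_r$ into sets stable under $-1$, $\Gamma$ and all $W_k$, such that $W_k$ preserves $P\cap\Lambda_j$ whenever $k\ne j$.

We call $P$ **exceptional** if some $G_2$-component contains positive roots $\alpha\in R_j$ and $\gamma\in R_k$, with $j\ne k$, neither of which is simple.

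Let $a$ be a-data for $T$ and $b$ a-data for $T_{[r]}$. The pair $(a,b)$ is **adapted** if $a=b$ on $\Lambda_0$ and, on each $\Lambda_j$, both functions are invariant under all $W_k$ with $k\ne j$. In that case let $a^J$ equal $b$ on $\bigcup_{j\in J}\Lambda_j$ and $a$ elsewhere. These are a-data for $T_J$. Let $\lambda_J:\Gamma\to T$ be the cocycle (1) for $g_J$ and $a^J$, and write $\lambda_j=\lambda_{\{j\}}$.

**Theorem A.**

1. *There is always a non-exceptional $P$ with a layering. Every layering admits adapted a-data.*
2. *For any such choices and every $J\subset[r]$,*
$$\frac{\lambda_J}{\lambda_\emptyset}=\prod_{j\in J}\frac{\lambda_j}{\lambda_\emptyset}.$$
*The values of $\lambda_j/\lambda_\emptyset$ centralize $M_k$ for all $k\neq j$.*
3. *Suppose $T=T_0$. Write $P=\mu P_0$ with $\mu\in W$, and take $h=m_a^0(\mu)$. Then $\lambda_\emptyset=1$, each $\lambda_j$ with $j\in J$ lies in $Z^1(F,T_J)$, and*
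$$\lambda_J=\prod_{j\in J}\lambda_j\quad\text{in }Z^1(F,T_J).$$

The positive systems used for part 1 are the following. Decompose
$$X_*(T)\otimes\mathbb R=Y_0\oplus Y_1\oplus\dots\oplus Y_r,$$
where $Y_j$ is spanned by $R_j^\vee$ for $j\ge1$, and $Y_0$ is the common kernel of the roots in all the $R_j$. Let $\Lambda_j$ consist of the roots that vanish on $Y_0,\dots,Y_{j-1}$ but not on $Y_j$.

Choose $v_0\in Y_0$ on which no root of $\Lambda_0$ vanishes. For $j\ge1$, choose $v_j\in Y_j$ such that $\beta(v_j)\ne0$ whenever $\beta\notin\Lambda_0$ and $\beta|_{Y_j}\ne0$. The **lexicographic** system $P$ consists of the roots for which the first nonzero term of $\beta(v_0),\dots,\beta(v_r)$ is positive.

### 2.3. Descent to the factors

Now take $T=T_0$ and a lexicographic $P$. Assume:

- **(B1)** $R_j=R\cap\operatorname{span}R_j$ for each $j$.
- **(B2)** $v_1,\dots,v_r$ are fixed by $\Gamma$.

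No such condition is imposed on $v_0$. Condition (B2) is automatic when the $M_j$ are split, whether or not $G$ is split. For unitary groups (B1) always holds and (B2) can always be arranged: there $R\setminus\Lambda_0=\bigcup R_j$, and one takes for $v_j$ the sum of the $P_0$-positive coroots of $R_j$.

Choose a-data $a$ for $T_0$ that equal $1$ on $P\setminus\Lambda_0$ and, on $\Lambda_0$, depend only on $\beta|_{Y_0}$. Their existence is shown in §4. Take $h$ as in Theorem A(3), and let $b$ be any a-data such that $(a,b)$ is adapted.

Let $P^{(k)}$ be the lexicographic system obtained by moving $v_k$ to the end of the list. Define $\mu_k\in W$ by $\mu_kP=P^{(k)}$. By (B1), the base $\Delta_k$ of $P\cap R_k$ consists of $P^{(k)}$-simple roots. Put
$$X^{(k)}_\alpha=\mathrm{Ad}(n(\mu_k))X_{\mu_k^{-1}\alpha}\quad(\alpha\in\Delta_k),\qquad e_k=x_b(\mu_k).$$
The torus $S_k=g_k(T_0\cap M_k)g_k^{-1}$ can be any maximal $F$-torus of $M_k$. For $k\in J$, the inclusion $S_k\subset T_J$ induces $\iota_k:H^1(F,S_k)\to H^1(F,T_J)$.

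**Theorem B.** *For $k\in J$, the vectors*
$$\alpha\Big(\prod_{j\in J,\ j<k}e_j\Big)^{-1}X_\alpha^{(k)},\qquad\alpha\in\Delta_k,$$
*form an $F$-pinning of $M_k$. With respect to these pinnings,*
$$\lambda_G(T_J,a^J)=\prod_{k\in J}\iota_k\,\lambda_{M_k}\big(S_k,\,b|_{R_k}\big)\quad\text{in }H^1(F,T_J).$$

### 2.4. Closed formulas

Assume $\operatorname{char}F\ne2$. Let $\alpha_1,\dots,\alpha_r$ be strongly orthogonal, $\Gamma$-fixed roots of $T_0$. Apply §2.3 with $R_k=\{\pm\alpha_k\}$ and $v_k=\alpha_k^\vee$. Let $\varphi_k:SL_2\to M_k$ be the $F$-isomorphism given by the pinning $X^{(k)}_{\alpha_k}$.

Choose $c_k,d_k\in F^\times$ and a square root $\delta_k$ of $d_k$. Let $g_k$ be the image under $\varphi_k$ of an element conjugating
$$\begin{pmatrix}\delta_k&0\\0&-\delta_k\end{pmatrix}\quad\text{to}\quad\begin{pmatrix}0&d_k/c_k\\c_k&0\end{pmatrix}.$$
Take $b_\beta=2\delta_k$ for $\beta\in P\cap\Lambda_k$.

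For $c\in F^\times$ and $k\in J$, let $[c]_k\in H^1(F,T_J)$ be the class of the cocycle with value $\alpha_k^\vee(c)$ when $\sigma\delta_k=-\delta_k$, and $1$ otherwise. It is multiplicative in $c$ and trivial on norms from $F(\delta_k)$, in particular on squares.

For $j<k$, define $q_{jk}$ to be the sum of two numbers:

- the number of $l>k$ for which $R\cap\operatorname{span}(\alpha_j,\alpha_k,\alpha_l)$ has type $B_3$;
- $1$ if $R\cap\operatorname{span}(\alpha_j,\alpha_k)$ has type $B_2$, or has type $G_2$ with $\alpha_k$ short, and $0$ otherwise.

All $q_{jk}$ vanish when $R$ is simply laced.

**Theorem C.** *For every $J\subset[r]$,*
$$\lambda(T_J,a^J)=\prod_{k\in J}\Big[c_k\prod_{j\in J,\ j<k}d_j^{\,q_{jk}}\Big]_k .$$

For $F=\mathbb R$ we make these choices specific. Write $v_0=v^++v^-$, where complex conjugation acts on $v^\pm$ by $\pm1$. Put $a_\beta=\beta(v^+)+i\beta(v^-)$ on $\Lambda_0$, and use the Cayley transforms
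$$g_k=\varphi_k\!\left(\frac1{\sqrt2}\begin{pmatrix}1&-i\\-i&1\end{pmatrix}\right).$$
Every maximal real torus is $G(\mathbb R)$-conjugate to a Cayley transform of $T_0$ along strongly orthogonal real roots [Su]. Hence the next result covers all maximal tori up to $G(\mathbb R)$-conjugacy.

**Corollary D.** *Let $G$ be quasi-split over $\mathbb R$, and let $a'$ be any a-data for $T_J$. Then $\lambda(T_J,a')$ is represented by the cocycle sending complex conjugation to $\xi_J(-1)$, where*
$$\xi_J=\sum_{\substack{j,k\in J\\ j<k}}q_{jk}\,\alpha_k^\vee\;+\sum_{\substack{\beta\in P\text{ imaginary for }T_J\\ a'_\beta/i<0}}\beta^\vee .$$
*In particular, if $R$ is simply laced, then $\lambda(T_J,a^J)=1$ for all $J$ simultaneously.*

Regard an endoscopic element $s\in\widehat T_J^{\,\Gamma}$ as a character of $X_*(T_0)$. Tate–Nakayama duality then gives $\Delta_I=s(\xi_J)$. If two tori $T_J$ and $T_{J'}$ carry the same $s$, the ratio of their factors $\Delta_I$ is $s(\xi_J-\xi_{J'})$. This evaluates the comparison studied in [Ka, §5].

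### 2.5. The exact range of Kaletha's identity

Let $G$ be split over $\mathbb R$, with $T=T_0$, $h=1$ and arbitrary $B_0$. Let $A$ be a strongly orthogonal set of positive roots. For $\alpha\in A$, choose a real $\mathfrak{sl}_2$-triple for $\alpha$ and put $g_\alpha=\exp\big(\tfrac{i\pi}4(X_\alpha+X_{-\alpha})\big)$.

For $A'\subset A$ put $s_{A'}=\prod_{\alpha\in A'}s_\alpha$. Kaletha's a-data for $T_{A'}$ equal $i$ on $I(s_{A'})$ and $1$ on the other positive roots. Let $\lambda_{A'}\in T_0$ be the value of the resulting cocycle (1) at complex conjugation.

**Theorem E.** *The identity $\lambda_{A'}=\prod_{\alpha\in A'}\lambda_{\{\alpha\}}$ holds for all $A'\subset A$ if and only if (K1) and (K2) hold.*

## 3. Tits lifts

We use two standard facts. By [LS1, Lemma 2.1.A],
$$n(u)n(v)=t(u,v)\,n(uv),\qquad t(u,v)=\prod_{\beta\in I(u)\setminus I(uv)}\beta^\vee(-1).\tag{3}$$
By [Sp, Prop. 9.3.5],
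$$\mathrm{Ad}(n(w))X_\alpha=X_{w\alpha}\quad\text{if $\alpha$ and $w\alpha$ are simple}.\tag{4}$$

We also use the following observation.

**(O)** If $E\subset R$ and $f:E\to\bar F^\times$ are invariant under $s_\alpha$, then $\alpha\big(\prod_{\beta\in E}\beta^\vee(f_\beta)\big)=1$.

Indeed, the contributions of $\beta$ and $s_\alpha\beta$ cancel, and roots fixed by $s_\alpha$ contribute $1$.

The next lemma is a form of the computation in [LS1, §2.3].

**Lemma 1.** *For odd $a$ and $u,v\in W$, we have $m_a(uv)=m_a(u)\,m_{a\circ u}(v)$.*

*Proof.* The right side equals
$$x_a(u)\prod_{\beta\in uI(v)}\beta^\vee(a_\beta)\cdot t(u,v)\,n(uv).$$
The set $uI(v)=uP\setminus uvP$ is the disjoint union of $I(uv)\setminus I(u)$ and $-(I(u)\setminus I(uv))$. Each $\beta\in I(u)\setminus I(uv)$ therefore contributes
$$\beta^\vee(a_\beta)\,\beta^\vee(-a_\beta)^{-1}\,\beta^\vee(-1)=1.$$
The remaining factors give $x_a(uv)n(uv)$. ∎

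**Lemma 2.** *Let $\alpha,\gamma$ be strongly orthogonal positive roots, and put*
$$\kappa(\gamma,\alpha)=\sum_{\beta\in I(s_\gamma)}\max\big(0,\langle\alpha,\beta^\vee\rangle\big).$$

1. *Conjugation by $n(s_\gamma)$ acts on the root subgroups $U_{\pm\alpha}$ by the scalar $(-1)^{\kappa(\gamma,\alpha)}$.*
2. *Suppose $s_\alpha$ preserves $I(s_\gamma)$. Then $\kappa(\gamma,\alpha)$ is odd exactly when $\alpha,\gamma$ lie in one $G_2$-component and neither is simple.*

*Proof.* (1) Choose $u\in W$ with $\delta=u^{-1}\gamma$ simple. Since $u\delta>0$, we have $n(s_\gamma u)=n(us_\delta)=n(u)n(s_\delta)$. By (3),
$$n(s_\gamma)=t(s_\gamma,u)\cdot n(u)n(s_\delta)n(u)^{-1}.$$
The second factor lies in $\langle U_\gamma,U_{-\gamma}\rangle$, so it centralizes $U_{\pm\alpha}$.

The first factor is the product of $\beta^\vee(-1)$ over $E=I(s_\gamma)\cap s_\gamma uP$. The root $-\gamma$ is simple for $s_\gamma uP$. Hence $E$ omits $\gamma$ and contains exactly one root from each pair $\{\beta,-s_\gamma\beta\}$ in $I(s_\gamma)\setminus\{\gamma\}$. The two coroots of such a pair have opposite pairings with $\alpha$. Therefore
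$$\sum_{\beta\in E}\langle\alpha,\beta^\vee\rangle\equiv\kappa(\gamma,\alpha)\pmod 2.$$

(2) The involution $-s_\gamma s_\alpha$ preserves $I(s_\gamma)$ and the function $\beta\mapsto\langle\alpha,\beta^\vee\rangle$. Modulo $2$, only its fixed points contribute to $\kappa(\gamma,\alpha)$. These are the elements of $I(s_\gamma)$ in $R'=R\cap\operatorname{span}(\alpha,\gamma)$.

If $R'$ has type $A_1\times A_1$, they contribute zero. If $R'$ has type $B_2$, strong orthogonality forces $\alpha$ and $\gamma$ to be long, so every $\langle\alpha,\beta^\vee\rangle$ with $\beta\in R'$ is even.

If $R'$ has type $G_2$, it is a component of $R$. Since $\alpha\notin I(s_\gamma)$, each nonzero term is $1$ or $3$. Place the positive roots at angles $0^\circ,30^\circ,\dots,150^\circ$. The orthogonal pairs are $(0^\circ,90^\circ)$, $(30^\circ,120^\circ)$ and $(60^\circ,150^\circ)$. There are three cases.

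- If $\gamma$ is simple, there is no nonzero term.
- If $\alpha$ is simple, $I(s_\gamma)$ consists of the other five positive roots, and there are two nonzero terms.
- If neither is simple, $I(s_\gamma)$ consists of $\gamma$ and its two neighbours, and there is one nonzero term. ∎

## 4. Proof of Theorem A

### Part 1

Take the lexicographic $P$ and its sets $\Lambda_j$. The groups $\Gamma$ and $W_k$ preserve every $Y_j$, and $W_k$ fixes $Y_j$ pointwise for $j\ne k$. So the $\Lambda_j$ form a layering.

Suppose positive roots $\alpha\in R_j$ and $\gamma\in R_k$, with $j<k$, lie in one $G_2$-component. Each positive root of that component other than $\gamma$ has positive $\alpha$-coordinate in the basis $\alpha,\gamma$. Hence $\gamma$ is simple, and $P$ is not exceptional.

Any finite $\Gamma$-set with a free, commuting action of $-1$ carries an odd equivariant function to $\bar F^\times$. To construct it, choose a point $\pi$ in each orbit of $\Gamma\times\{\pm1\}$. If $-\pi\notin\Gamma\pi$, assign the value $1$ to $\pi$. Otherwise assign a nonzero trace-zero element of the quadratic extension $F_\pi/F_{\pm\pi}$ of fields of definition. Extend by oddness and equivariance.

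Apply this to $\Lambda_j/\prod_{k\neq j}W_k$, once with the Galois action of $T$ and once with that of $T_{[r]}$. Here $-1$ acts freely, because the $W_k$ preserve $P\cap\Lambda_j$. For $j=0$ the two Galois actions agree. This produces adapted a-data. Applying the same construction to $\{\beta|_{Y_0}:\beta\in\Lambda_0\}$ gives the a-data required in §2.3.

### Part 2

Let $u_j\in W_j$ for $j\in[r]$, and put $u=\prod u_j$ and $u_0=1$. Since $\Gamma$ normalizes each $W_k$, the set $\sigma(P\cap\Lambda_j)$ is $W_k$-stable for $k\ne j$. Hence
$$I\big(u\,\omega(\sigma)\big)\cap\Lambda_j=(P\cap\Lambda_j)\setminus u_j\sigma(P\cap\Lambda_j).\tag{5}$$
This set depends only on $u_j$ and $\sigma$, and it is $W_k$-stable for $k\ne j$.

Taking $\sigma=1$ shows that $I(u_j)\subset\Lambda_j$ and $I(u)=\bigsqcup_j I(u_j)$. By (3), the $n(u_j)$ commute and their product is $n(u)$.

For $0\le j\le r$ let
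$$Z_j=\{t\in T:\alpha(t)=1\text{ for all }\alpha\in R_k,\ k\ne j\}.$$
This group is stable under $\Gamma$ and all the $W_k$. For $k\ne j$, it centralizes $M_k$ and is fixed pointwise by $W_k$.

Let $j\geq1$. By (O) and (5), $t(u,u')\in Z_j$ for $u,u'\in W_j$. Thus $N_j=Z_j\,n(W_j)$ is a group, generated by $Z_j$ and the elements $n(s_\gamma)$ with $\gamma\in P\cap R_j$. By (5), $I(s_\gamma)$ is stable under $s_\alpha$ for $\alpha\in R_k$, $k\neq j$. Since $P$ is not exceptional, Lemma 2 shows that $n(s_\gamma)$ centralizes $M_k$. We conclude that
$$N_j\text{ centralizes both }N_k\text{ and }M_k\qquad(k\ne j).\tag{6}$$

Fix $\sigma$ and omit it from the notation. Define
$$x_j=\prod_{\beta\in I(\omega)\cap\Lambda_j}\beta^\vee(a_\beta)\qquad(j\ge0),$$
and, for $j\ge1$,
$$x'_j=\prod_{\beta\in I(w_j\omega)\cap\Lambda_j}\beta^\vee(b_\beta),\qquad t_j=t(w_j,\omega).$$
All these elements lie in $Z_j$, by (O), (5) and adaptedness. Formula (5) also gives
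$$x_{a^J}(w_J\omega)=\prod_{j\in J}x'_j\prod_{j\notin J}x_j,\qquad t(w_J,\omega)=\prod_{j\in J}t_j,$$
where the indices $j\notin J$ include $0$. Put
$$p_j=x'_j\,t_j\,n(w_j)\,x_j^{-1}\in N_j.$$
Since $t_j^2=1$, equations (3) and (6) yield
$$m_{a^J}(w_J\omega)=\Big(\prod_{j\in J}p_j\Big)m_a(\omega).$$

Substitute this in (1). Because $y_k\in M_k$, (6) gives
$$\lambda_J=\Big(\prod_{j\in J}p_j\Big)\lambda_\emptyset\,y_J^{-1}=w_J(\lambda_\emptyset)\prod_{j\in J}\big(p_jy_j^{-1}\big).\tag{7}$$
Each $p_jy_j^{-1}$ lies in $T$ and centralizes $M_k$ for $k\ne j$, so it lies in $Z_j$.

For $j\ne k$ we have $(w_j-1)(w_k-1)=0$ on $X_*(T)$. Therefore
$$\frac{w_J(\lambda_\emptyset)}{\lambda_\emptyset}=\prod_{j\in J}\frac{w_j(\lambda_\emptyset)}{\lambda_\emptyset}.$$
The $j$-th factor lies in $Z_j$, because $w_j$ fixes $R_k$ pointwise for $k\neq j$. Comparing (7) for $J$ with (7) for the singletons proves part 2.

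### Part 3

The fixed pinning is $\Gamma$-stable and $a$ is equivariant, so $\sigma(h)=m^0_a(\sigma(\mu))$. In particular $\omega=\sigma(\mu)\mu^{-1}$. By transport of structure and Lemma 1,
$$m_a(\omega)\,h=h\,m^0_{a\circ\mu}\big(\mu^{-1}\sigma(\mu)\big)=m^0_a(\sigma(\mu))=\sigma(h).$$
Thus $m_a(\omega)=z$, that is, $\lambda_\emptyset=1$.

By part 2, $\lambda_j$ now takes values in $Z_j$. For $j\in J$, the actions $w_j(\sigma)\sigma$ and $w_J(\sigma)\sigma$ agree on $Z_j$. So $\lambda_j$ is a cocycle for $T_J$. ∎

## 5. Proof of Theorem B

For $j\notin J$ replace $g_j$ by $1$, and replace $b$ by $a^J$. For these $j$, both $e_j$ and the splitting invariant in $M_j$ become trivial. We may therefore assume $J=[r]$.

**Step 1: the vectors $X^{(k)}_\alpha$ form an $F$-pinning.**

The subsystem $R_L=R\setminus\Lambda_0$ consists of the roots vanishing on the $P$-dominant vector $v_0$. Its base $\Delta_L$ therefore consists of $P$-simple roots. By (B2), $\Gamma$ preserves $P\cap R_L$, so it permutes $\Delta_L$. Let $W_L$ be the Weyl group of $R_L$. It fixes $Y_0$ pointwise.

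An element $\sigma\in\Gamma$ carries the pinning $\{X_\alpha\}$ to its conjugate by $z=m_a(\omega)$. For $\alpha\in\Delta_L$, both $\omega^{-1}\sigma\alpha$ and $\sigma\alpha$ are simple, so (4) gives
$$\sigma(X_\alpha)=\mathrm{Ad}(m_a(\omega))X_{\omega^{-1}\sigma\alpha}=(\sigma\alpha)\big(x_a(\omega)\big)\,X_{\sigma\alpha}.$$
The set
$$I(\omega)=\{\beta\in R:\beta(v_0)>0>\beta(\sigma v_0)\}$$
and the restriction of $a$ to it are $W_L$-invariant. By (O), $\sigma(X_\alpha)=X_{\sigma\alpha}$. It follows that $n$ is $\Gamma$-equivariant on $W_L$.

The systems $P$ and $P^{(k)}$ agree on $\Lambda_0$, so $\mu_k\in W_L$. Their intersections with $R_L$ are $\Gamma$-stable, so $\mu_k$ is fixed by $\Gamma$. Hence $n(\mu_k)\in G(F)$. Since $\mu_k^{-1}\Delta_k\subset\Delta_L$, the vectors $X_\alpha^{(k)}$ form an $F$-pinning of $M_k$.

**Step 2: comparison with one factor.**

Fix $\sigma$. For $k\ge1$ the set $P\cap\Lambda_k$ is $\Gamma$-stable. In the notation of §4, this gives $x_k=t_k=1$ and $p_k=m_b(w_k)$. By (7),
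$$\lambda_J=p_1\cdots p_r\,y_J^{-1}.\tag{8}$$

Put
$$m^{(k)}=n(\mu_k)\,m_{b\circ\mu_k}(\mu_k^{-1}w_k\mu_k)\,n(\mu_k)^{-1}.$$
This is $m_b(w_k)$ computed for the $n(\mu_k)$-conjugate pinning of $G$. The roots of $\Delta_k$ are simple for that pinning. So $m^{(k)}$ lies in $M_k$ and equals $m_b(w_k)$ computed inside $M_k$ for the pinning $\{X_\alpha^{(k)}\}$.

The set $I(\mu_k)=P\setminus P^{(k)}$ is a $\Gamma$-stable subset of $\Lambda_k$. On $\Lambda_k$ we have $\sigma(b_\beta)=b_{w_k\sigma\beta}$. Consequently
$$\sigma(e_k)=x_{b\circ w_k}(\mu_k).$$
Apply Lemma 1 to the two factorizations $w_k\cdot\mu_k=\mu_k\cdot(\mu_k^{-1}w_k\mu_k)$. We obtain $p_k\,\sigma(e_k)\,n(\mu_k)=e_k\,m^{(k)}\,n(\mu_k)$, that is,
$$p_k=e_k\,m^{(k)}\,\sigma(e_k)^{-1}.\tag{9}$$

**Step 3: assembling the factors.**

Let $j<k$. We need two facts.

First, $e_k$ centralizes $M_j$, because the roots in $\Lambda_k$ are orthogonal to $R_j$.

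Second, $p_j$ centralizes $M_k$ by (6), and so does $m^{(j)}\in M_j$. By (9), $e_j$ and $\sigma(e_j)$ induce the same automorphism of $M_k$. As $\sigma$ is arbitrary, this automorphism is defined over $F$.

Put $E_k=e_1\cdots e_{k-1}$ and $e=e_1\cdots e_r$. The second fact shows that $\{\mathrm{Ad}(E_k^{-1})X^{(k)}_\alpha\}$ is an $F$-pinning of $M_k$. It is the pinning in the theorem. Let $\tilde m^{(k)}=E_k^{-1}m^{(k)}E_k$. Formula (1), applied in $M_k$ with $h=1$, shows that $\tilde m^{(k)}y_k^{-1}$ is the splitting cocycle of $S_k$ for this pinning.

Multiply the identities (9), and use the first fact to move every $e_k$ to the left:
$$p_1\cdots p_r=e\prod_k\big(\sigma(E_k)^{-1}m^{(k)}\sigma(E_k)\big)\,\sigma(e)^{-1}=e\Big(\prod_k\tilde m^{(k)}\Big)\sigma(e)^{-1}.$$
Since the $M_k$ commute, (8) becomes
$$\lambda_J=\frac{e}{w_J\sigma(e)}\ \prod_k\big(\tilde m^{(k)}y_k^{-1}\big).$$
The first factor is a coboundary for $T_J$. ∎

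## 6. Proofs of Theorem C and Corollary D

### The computation in $SL_2$

Omit the index $k$. The element $g$ is determined up to right multiplication by a diagonal matrix, which does not change $\mathrm{Int}(g)|_{T_0}$. We may take
$$g=\begin{pmatrix}1&-\delta/(2c)\\ c/\delta&1/2\end{pmatrix}.$$
If $\sigma\delta=\delta$, the splitting cocycle has value $1$. If $\sigma\delta=-\delta$, then
$$g^{-1}\sigma(g)=\alpha^\vee\!\Big(\frac{\delta}{2c}\Big)\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
Scaling the pinning vector by $f\in F^\times$ multiplies the Tits lift on the left by $\alpha^\vee(f)$. Since $b_\alpha=2\delta$, the cocycle for the scaled pinning has value $\alpha^\vee(4cf)$. Its class is $[cf]$.

Theorem B therefore gives
$$\lambda(T_J,a^J)=\prod_{k\in J}\Big[c_k\prod_{j\in J,\ j<k}(2\delta_j)^{Q_{jk}}\Big]_k,\qquad Q_{jk}=-\sum_{\beta\in I(\mu_j)}\langle\alpha_k,\beta^\vee\rangle .$$
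It remains to show that $Q_{jk}\equiv2q_{jk}\pmod4$.

### The exponents

Write the roots of $R_L$ in the orthogonal basis $\alpha_1,\dots,\alpha_r$. The *support* of a root is the set of indices of its nonzero coordinates. A root lies in $I(\mu_j)$ exactly when its first nonzero coordinate has index $j$ and is positive, and it has a second nonzero coordinate, which is negative.

Let $l$ be the index of that second coordinate. Roots with $l>k$ contribute zero to $Q_{jk}$. Those with $l<k$ form an $s_{\alpha_k}$-stable set, so their contributions cancel. Only supports whose two smallest elements are $j$ and $k$ remain.

The group generated by the $s_{\alpha_i}$ acts by changing signs of coordinates. The orbit of a root $\beta$ with such a support, of size $N$, contributes
$$2^{N-2}\,|\langle\alpha_k,\beta^\vee\rangle|$$
to $Q_{jk}$. For $N\ge4$ this is divisible by $4$.

For $N=2$, the system $R\cap\operatorname{span}(\alpha_j,\alpha_k)$ has type $B_2$ or $G_2$. In type $B_2$ there is one orbit, contributing $2$. In type $G_2$ there are two. They contribute $1+1$ if $\alpha_k$ is short, and $1+3$ if $\alpha_k$ is long.

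For $N=3$, the support is $\{j,k,l\}$ with $l>k$. The system $R\cap\operatorname{span}(\alpha_j,\alpha_k,\alpha_l)$ is then irreducible of rank three.

- Type $A_3$ contains no three orthogonal roots.
- In type $C_3$, a strongly orthogonal triple consists of long roots, and no root has support of size three.
- In type $B_3$, the triple is $\{\epsilon_1+\epsilon_2,\epsilon_1-\epsilon_2,\epsilon_3\}$ up to conjugacy and signs. There is exactly one orbit with full support, namely $\{\pm\epsilon_1\pm\epsilon_3,\pm\epsilon_2\pm\epsilon_3\}$. Its roots are long, so it contributes $2$.

Adding these contributions gives $Q_{jk}\equiv2q_{jk}\pmod 4$. This proves Theorem C. ∎

### The real case

The Cayley transforms of §2.4 correspond to $c_k=1$, $d_k=-1$ and $\delta_k=i$. For the a-data $a^J$, Theorem C gives the first sum in $\xi_J$.

Let $\beta\in P$ be imaginary for $T_J$, so that $a^J_\beta$ is purely imaginary. We claim that $a^J_\beta/i>0$. If $\beta\in\Lambda_k$ with $k\ge1$, then necessarily $k\in J$ and $a^J_\beta=2i$. If $\beta\in\Lambda_0$, then $\beta(v^+)=0$ and $a^J_\beta=i\beta(v_0)$, with $\beta(v_0)>0$. This proves the claim.

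Let $\sigma_J$ be complex conjugation on $T_J$, and put $f=a'/a^J$. By (2), passing to $a'$ multiplies the cocycle by
$$\prod_{\beta\in P\setminus\sigma_JP}\beta^\vee(f_\beta).$$
The involution $-\sigma_J$ permutes the index set. An orbit of size two contributes the coboundary $t/\sigma_J(t)$, with $t=\beta^\vee(f_\beta)$.

The fixed points are the positive imaginary roots. For these $f_\beta$ is real, and $\beta^\vee(|f_\beta|)$ is the coboundary of $\beta^\vee(|f_\beta|^{1/2})$. So such a root contributes $\beta^\vee(-1)$ when $a'_\beta/i<0$, and nothing otherwise. This is the second sum in $\xi_J$, and Corollary D follows. ∎

## 7. Proof of Theorem E

### Sufficiency

Write $A=\{\alpha_1,\dots,\alpha_r\}$ and $s_j=s_{\alpha_j}$. Condition (K1) says that the sets $I(s_j)$ are disjoint. If $\beta\in I(s_j)$, then also $-s_j\beta\in I(s_j)$. For $k\ne j$, the reflection $s_k$ keeps both roots positive, so $s_k\beta\in I(s_j)$.

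Thus the sets $\Lambda_j=\pm I(s_j)$, together with their complement $\Lambda_0$, form a layering. Take $a=1$ on $P$, and $b=i$ on $P\setminus\Lambda_0$. The resulting $a^J$ are Kaletha's a-data. Condition (K2) says that $P$ is not exceptional, so Theorem A(3) applies with $\mu=1$. In particular, Theorem A contains Kaletha's theorem.

### Necessity

Fix distinct $\alpha,\gamma\in A$ and put
$$D=\frac{\lambda_{\{\alpha,\gamma\}}}{\lambda_{\{\alpha\}}\lambda_{\{\gamma\}}}.$$
We show that $D\neq1$ if this pair violates (K1) or (K2).

Since $\sigma(g_\alpha)=g_\alpha^{-1}$, formula (1) reads
$$\lambda_{A'}=(\rho^\vee-s_{A'}\rho^\vee)(i)\;n(s_{A'})\;g_{A'}^2,$$
where $\rho^\vee$ is half the sum of the positive coroots. The first factor is multiplicative in $A'$, because the roots of $A$ are orthogonal.

Put $\tau_\gamma=n(s_\gamma)g_\gamma^2\in T_0$. Lemma 2(1) gives $\alpha(\tau_\gamma)=(-1)^{\kappa(\gamma,\alpha)}$. Using (3), we find
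$$D=t(s_\alpha,s_\gamma)\,\frac{s_\alpha(\tau_\gamma)}{\tau_\gamma}=t(s_\alpha,s_\gamma)\,\alpha^\vee(-1)^{\kappa(\gamma,\alpha)}.$$
Let $K=I(s_\alpha)\cap I(s_\gamma)$ and $\xi=\sum_{\beta\in K}\beta^\vee$. The index set of $t(s_\alpha,s_\gamma)$ is $-s_\alpha K$. Hence
$$D=(s_\alpha\xi)(-1)\cdot\alpha^\vee(-1)^{\kappa(\gamma,\alpha)}.\tag{10}$$

Suppose first that $K=\emptyset$ and the pair violates (K2). As in the proof of sufficiency, $s_\alpha$ preserves $I(s_\gamma)$. By Lemma 2(2), $D=\alpha^\vee(-1)$. This is nontrivial because $G$ is simply connected.

Now suppose that $K\ne\emptyset$. Each $\beta\in K$ has positive inner product with both $\alpha$ and $\gamma$. Write $u_\beta$ for its component orthogonal to the plane of $\alpha$ and $\gamma$. Then $u_\beta\ne0$, since otherwise $s_\gamma\beta=-s_\alpha\beta$, and these could not both be negative.

So $\alpha,\gamma$ lie in one component of $R$ of rank at least three. By [Ka, Lemma 2.11], strongly orthogonal roots with $\alpha^\vee+\gamma^\vee\in2Q^\vee$ lie in a $G_2$-component; here $Q^\vee=X_*(T_0)$ is the coroot lattice. Therefore $\alpha^\vee(-1)\ne\gamma^\vee(-1)$.

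If $D=1$, then (10) and its version with $\alpha,\gamma$ exchanged give
$$\xi(-1)\in\{1,\alpha^\vee(-1)\}\cap\{1,\gamma^\vee(-1)\}=\{1\}.$$
It thus suffices to prove that $\xi\notin2Q^\vee$.

For $\beta\in K$, the root $-s_\alpha s_\gamma\beta$ is not in $K$, because $s_\alpha$ sends it to $-s_\gamma\beta>0$. This root is obtained from $\beta$ by negating $u_\beta$. Consequently:

**(∗)** If distinct $\beta,\beta'\in K$ have the same projection to the plane of $\alpha,\gamma$, then $u_{\beta'}\ne\pm u_\beta$.

*Case 1: $|\alpha|^2=|\gamma|^2=2$.* A root $\beta\in K$ of a different length would make an angle of $45^\circ$ with both $\alpha$ and $\gamma$, forcing $u_\beta=0$. So each $\beta\in K$ has the form
$$\beta=\tfrac12(\alpha+\gamma)+u_\beta,\qquad|u_\beta|=1.$$
For distinct $\beta,\beta'\in K$, the integer $(\beta,\beta')=1+(u_\beta,u_{\beta'})$ equals $1$ by (∗). Hence $\langle\alpha,\xi\rangle=|K|$ and $\langle\beta,\xi\rangle=|K|+1$. One of these numbers is odd, so $\xi\notin2Q^\vee$.

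*Case 2: $|\alpha|^2=2$ and $|\gamma|^2=1$,* after exchanging the roots if necessary. The long and short roots in $K$ have, respectively, the forms
$$\tfrac12\alpha+\gamma+u_\beta\quad\big(|u_\beta|^2=\tfrac12\big),\qquad \tfrac12(\alpha+\gamma)+u_\beta\quad\big(|u_\beta|^2=\tfrac14\big).$$
Two such long roots have inner product $\frac32+(u_\beta,u_{\beta'})\in\mathbb Z$. Two such short roots have inner product $\frac34+(u_\beta,u_{\beta'})\in\frac12\mathbb Z$. In both cases Cauchy–Schwarz forces $u_{\beta'}=\pm u_\beta$. By (∗), $K$ contains at most one root of each length.

If $|K|=1$, then $\xi$ is a coroot, hence primitive in $Q^\vee$. If $|K|=2$, the two coroots have squared lengths $2$ and $4$ and even inner product, so $|\xi|^2\equiv2\pmod4$. The coroot lattice of this component is integral in our normalization, so again $\xi\notin2Q^\vee$. ∎
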